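\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\e{\mathrm e}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of droplet localization]{A short proof of many-body
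localization in the droplet spectrum of the random XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgart, Klein and Stolz proved dynamical exponential clustering in the droplet
spectrum of the XXZ spin chain in a random field. We give a short,
self-contained proof of their theorem. Ordering the spin configurations by the
position of the rightmost down spin makes the Hamiltonian block tridiagonal.
Localization then follows from one induction along the chain and an average over
one random variable. The proof works whenever $\lambda(\Delta-1)$ exceeds an
explicit constant, where $\lambda$ is the disorder and $\Delta$ the anisotropy.
This region contains the original one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Localization in the Droplet Spectrum}

In the Ising phase of the XXZ chain each cluster of down spins costs a fixed
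amount of energy. Below the cost of two clusters, an excited state consists
essentially of one cluster, called a droplet. A random field should pin this
droplet much as it pins a single particle. The difficulty is to show this with
bounds that can be summed over all droplet sizes.

Two proofs appeared in 2017. Elgart, Klein and Stolz \cite{EKS} combined
Combes--Thomas bounds on arbitrary subgraphs of the configuration space, a
fractional moment estimate uniform over these subgraphs, a Wegner estimate for a
Schur complement, and an energy interval analysis on pairs of correlated boxes.
From these they derived dynamical exponential clustering, and in \cite{EKS2}
further dynamical consequences. Independently, Beaud and Warzel \cite{BW} proved
decay of eigenfunction correlators for large disorder and sufficiently large
anisotropy. They used a Combes--Thomas bound obtained by induction on the number
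of clusters, fractional moments, and the multi-particle correlator estimates of
\cite{AW}. More recently, Elgart and Klein \cite{EK1,EK2,EK3} have treated
arbitrary fixed energy intervals by considerably more involved arguments.

Here we prove the main theorem of \cite{EKS} using only finite dimensional linear
algebra and two classical facts about averages over one real variable, whose
proofs are included. No Wegner estimate, comparison of boxes, or supremum over
subgraphs is needed, and no result of the papers above is used.

\subsection{The Main Result}

Let $\Lambda=[-L,L]\cap\Z$, let $\sigma^{x,y,z}$ be the Pauli matrices, and let
$\cN_i=\frac12(1-\sigma_i^z)$. For $\Delta>1$ and $\lambda>0$ we consider the
operator on $\bigotimes_{i\in\Lambda}\C^2$ given by
\begin{gather}
H=\sum_{i=-L}^{L-1}h_{i,i+1}+\lambda\sum_{i\in\Lambda}\omega_i\cN_i
 +\beta(\cN_{-L}+\cN_L),\\
h_{i,i+1}=\tfrac14(1-\sigma_i^z\sigma_{i+1}^z)
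 -\tfrac1{4\Delta}(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y).
\end{gather}
The $\omega_i$ are independent nonnegative random variables with a common bounded
density $\rho$. We fix $0<\delta<1$, set
\begin{equation}
\gamma=1-\tfrac1\Delta,\qquad I=[\gamma,(2-\delta)\gamma],\qquad
\eta=\sqrt{\delta\gamma/2}\in(0,1),
\end{equation}
and assume $\beta\ge\gamma/2$. This is the setting of \cite{EKS}, except that
there is no condition on the support of $\rho$ beyond nonnegativity.

For $F\subset\R$ let $P_F=\chi_F(H)$ and $\sigma_F=\sigma(H)\cap F$. The spectrum
of $H$ is almost surely simple (see Section~\ref{sec:strategy}), and $\psi_E$
denotes a normalized eigenvector with eigenvalue $E$. An observable $X$ with
support $\supp X\subset\Lambda$ is an operator acting as the identity on the
spins outside $\supp X$. Its time evolution in the window $I$ is
$\tau_t^I(X)=\e^{itP_IH}X\e^{-itP_IH}$. Correlations are measured by
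\begin{equation}
R_{X,Y}(F)=\abs{\tr\big(P_FX(1-P_F)YP_F\big)},\qquad
\cR_{X,Y}(I)=\sup_{\cF}\sum_{F\in\cF}R_{X,Y}(F),
\end{equation}
where $\cF$ runs over the partitions of $I$ into finitely many intervals. For a
simple eigenvalue $E$, the quantity $R_{X,Y}(\{E\})$ is the usual correlator
\[
R_{X,Y}(\psi_E)=\abs{\scal{\psi_E,XY\psi_E}
 -\scal{\psi_E,X\psi_E}\scal{\psi_E,Y\psi_E}}.
\]
Throughout, $C$ denotes finite constants that depend only on $\Delta$, $\lambda$,
$\delta$ and $\norm{\rho}_\infty$. In particular they do not depend on $L$ or on
the number of down spins.

\begin{theorem}[Dynamical exponential clustering]\label{thm:main}
Let $m=\eta/8$, and suppose that
\begin{equation}\label{eq:region}
\lambda(\Delta-1)\ge K:=2^{13}\norm{\rho}_\infty\delta^{-2}.
\end{equation}
Then for all $L$ and all observables $X,Y$ with $\max\supp X<\min\supp Y$, or
vice versa,
\begin{equation}\label{eq:main}
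\E\Big(\sup_{t\in\R}\cR_{\tau^I_t(X),Y}(I)\Big)
 \le C\norm X\norm Y\,\e^{-m\dist(\supp X,\,\supp Y)}.
\end{equation}
The same bound holds with $\cR_{\tau^I_t(X),Y}(I)$ replaced by
$\sum_{E\in\sigma_I}R_{\tau^I_t(X),Y}(\psi_E)$ or by $R_{\tau^I_t(X),Y}(I)$.
\end{theorem}

The hypothesis in \cite[Theorem 1.1]{EKS} is
$\lambda\sqrt{\Delta-1}\min\{1,\Delta-1\}\ge K$. It implies \eqref{eq:region},
because $\sqrt s\min\{1,s\}\le s$ for all $s>0$. Thus Theorem~\ref{thm:main}
contains that theorem.

\section{Strategy}\label{sec:strategy}

As in \cite{EKS}, clustering is deduced from a bound on eigencorrelators.

\begin{theorem}[Droplet localization]\label{thm:loc}
If \eqref{eq:region} holds, then for all $L$ and all $i,j\in\Lambda$,
\begin{equation}\label{eq:loc}
\E\sum_{E\in\sigma_I}\norm{\cN_i\psi_E}\norm{\cN_j\psi_E}\le C\e^{-m\abs{i-j}}.
\end{equation}
\end{theorem}

\subsection{Results for Fixed Particle Number}

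We refer to down spins as particles. For $x\subset\Lambda$, let $\phi_x$ be the
product basis vector with particles exactly at the sites of $x$. The operator
$h_{i,i+1}$ vanishes on parallel spins, and on the two antiparallel states it is
the matrix
\[
\frac12\begin{pmatrix}1&-1/\Delta\\-1/\Delta&1\end{pmatrix}\ge\frac\gamma2 .
\]
So $H$ is a real symmetric matrix in the basis $\{\phi_x\}$. Its nonzero
off-diagonal entries equal $-\frac1{2\Delta}$ and correspond to moving one
particle to an adjacent empty site. Let $W$ multiply $\phi_x$ by the number of
clusters (maximal intervals) of $x$. Each cluster has two ends, and
$\beta\ge\gamma/2$, so
\begin{equation}\label{eq:lower}
H\ge\frac\gamma2\Big(\sum_{i=-L}^{L-1}(\cN_i-\cN_{i+1})^2+\cN_{-L}+\cN_L\Big)
 +\lambda V=\gamma W+\lambda V,\qquad V=\sum_{i\in\Lambda}\omega_i\cN_i .
\end{equation}

The discriminant of the characteristic polynomial of $H$ is a polynomial in
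$\omega$. It is nonzero at $\omega_i=2^it$ for large $t$, since $\sum_i2^i\cN_i$
has simple spectrum. Hence $H$ has simple spectrum almost surely (compare
\cite[Appendix A]{ARS}), and we work on this event. As $H$ conserves the number
of particles, each $\psi_E$ has a definite particle number $N_E$. Since
$H\phi_\emptyset=0$, we have $N_E\ge1$ for $E\in I$.

Fix $1\le N\le2L+1$. Let $H_N$ be the restriction of $H$ to the $N$-particle
sector, and let $\Sigma_N=\sigma(H_N)\cap I$. The one-cluster basis vectors in
this sector are the \emph{droplets}
\[
d_k=\phi_{\{k-N+1,\dots,k\}},\qquad k\in J:=\{-L+N-1,\dots,L\}.
\]
Define $r\phi_x=(\max x)\phi_x$. Let $S$ move the rightmost particle one step to
the right, with $S\phi_x=0$ if $\max x=L$. This move is injective, so
$\norm S\le1$. A hop that changes $\max x$ is this move or its reverse, and
therefore
\begin{equation}\label{eq:jacobi}
H_N=T-\tfrac1{2\Delta}(S+S^*),\qquad [T,r]=0,\qquad [r,S]=S .
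\end{equation}
Thus $H_N$ is block tridiagonal with respect to $r$, with off-diagonal blocks of
norm at most $\frac1{2\Delta}$ for every $N$.

Let $\Pi_k=\chi(r<k)$. Let $G_k=G_k(E)$ be the inverse of $\Pi_k(H_N-E)\Pi_k$ on
$\Ran\Pi_k$, when it exists, extended by zero. For $j<k$ in $J$ and real $E$ we
define the \emph{boundary vector}
\begin{equation}\label{eq:u}
u_{j,k}=u_{j,k}(E)=(1-\Pi_k)H_NG_kd_j=-\tfrac1{2\Delta}S\,\chi(r=k-1)\,G_kd_j .
\end{equation}
It has three properties.
\begin{itemize}
\item[(a)] It is real and depends only on the $\omega_i$ with $i<k$. Indeed, no
configuration in $\Ran\Pi_k$ has a particle at a site $i\ge k$.
\item[(b)] It lies in $\Ran\chi(r=k)$, and so $\cN_ku_{j,k}=u_{j,k}$.
\item[(c)] If $\Pi_k(H_N-E)\varphi=0$, then
$\scal{d_j,\varphi}=-\scal{u_{j,k},\varphi}$. To see this, take the inner product
of $(H_N-E)G_kd_j=d_j+u_{j,k}$ with $\varphi$, and use $G_kd_j\in\Ran\Pi_k$.
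\end{itemize}
The only fixed energy estimate we need is the following one.

\begin{theorem}[Fractional moment estimate]\label{thm:fm}
If \eqref{eq:region} holds, then for all $N$, all $E\in I$ and all $j<k$ in $J$,
the vector $u_{j,k}(E)$ is almost surely defined and
\begin{equation}
\E\,\norm{u_{j,k}(E)}^{1/2}\le C\e^{-\eta(k-j)/4}.
\end{equation}
\end{theorem}

\subsection{Outline of Contents}

Section~\ref{sec:clus} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:loc}.
Section~\ref{sec:CT} contains the deterministic estimates. Theorem~\ref{thm:fm}
is proved in Section~\ref{sec:fm}, and Theorem~\ref{thm:loc} in
Section~\ref{sec:ec}.

The simplification comes from the boundary vectors. By (c), the value of a
solution at $d_j$ is determined by its values on configurations with a particle
at $k$. By (a) and (b), the coefficients do not depend on $\omega_k$, while
$\omega_k$ shifts the energy of all these configurations by the same amount. We
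apply this to columns of $G_k$ in Section~\ref{sec:fm}, which closes an induction
on $k$. We apply it again to eigenvectors in Section~\ref{sec:ec}, which replaces
the Wegner estimate and the two-box analysis of \cite[Sections 6--7]{EKS}.

Several ingredients are borrowed. From \cite{EKS} we take the splitting of
observables in Section~\ref{sec:clus}, of which we give a condensed version, and
the device of raising the energy of droplets and undoing this by a resolvent
identity. Both \cite{EKS} and \cite{BW} use the improbability of long droplets of
low energy to sum over $N$. Lemma~\ref{lem:CT} is the argument of Combes and
Thomas \cite{CT}; a related bound for this chain, also uniform in $N$, is
\cite[Lemma 3.1]{EK1}. Fractional moments are due to Aizenman and Molchanov
\cite{AM}, and their use with spectral averaging to bound eigencorrelators goes
back to \cite{A}. Eliminating one block at a time is familiar for quasi
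one-dimensional operators, see for example \cite{Sch}.

\section{Exponential clustering}\label{sec:clus}

Let $X,Y$ have disjoint supports. Let $p$ and $q$ project onto the configurations
with at least one particle in $\supp X$ and in $\supp Y$, respectively. Write
$\bar p=1-p$ and $\bar q=1-q$.

\begin{lemma}\label{lem:clus}
If $H$ has simple spectrum, then
\begin{equation}
\sup_{t\in\R}\cR_{\tau^I_t(X),Y}(I)\le44\,\norm X\norm Y
 \sum_{E\in\sigma_I}\norm{p\psi_E}\norm{q\psi_E}.
\end{equation}
\end{lemma}

\begin{proof}
The left side does not change if we subtract $\scal{\phi_\emptyset,X\phi_\emptyset}$
from $X$ and $\scal{\phi_\emptyset,Y\phi_\emptyset}$ from $Y$, and each norm at
most doubles. We may therefore assume $\bar pX\bar p=\bar qY\bar q=0$ and prove
the bound with $11$ in place of $44$. Then $\bar pX=\bar pXp$ strictly lowers the
particle number, and $X\bar p=pX\bar p$ strictly raises it. The same holds for
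$Y$ and $q$. Set
\[
\Theta=\norm X\norm Y\sum_{E\in\sigma_I}\norm{p\psi_E}\norm{q\psi_E},\qquad
X_{EE'}=\scal{\psi_E,X\psi_{E'}},\qquad Y_{E'E}=\scal{\psi_{E'},Y\psi_E}.
\]
For $F\subset I$ we have
$\e^{-itP_IH}(1-P_F)=1+\sum_{E'\in\sigma_I}c_{E'}P_{\{E'\}}$ with
$\abs{c_{E'}}\le2$. Expanding the traces in eigenvectors gives, for every $t$ and
every partition $\cF$,
\begin{equation}\label{eq:twosums}
\sum_{F\in\cF}R_{\tau^I_t(X),Y}(F)\le
\sum_{E\in\sigma_I}\abs{\scal{\psi_E,XY\psi_E}}
+2\sum_{E,E'\in\sigma_I}\abs{X_{EE'}Y_{E'E}}.
\end{equation}

In the first sum, expand
\[
XY=(pXp+pX\bar p+\bar pXp)(qYq+qY\bar q+\bar qYq).
\]
The terms $(pX\bar p)(qY\bar q)$ and $(\bar pXp)(\bar qYq)$ strictly change the
particle number, so they have zero expectation in $\psi_E$. Operators with
disjoint supports commute, so each of the other seven terms has the form $pZq$ or
$qZp$ with $\norm Z\le\norm X\norm Y$. Hence the first sum is at most $7\Theta$.

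In the second sum, suppose $N_E\ge N_{E'}$. Then
$\scal{\psi_E,\bar pX\psi_{E'}}=\scal{\psi_{E'},Y\bar q\psi_E}=0$, so
\[
X_{EE'}Y_{E'E}=\scal{X^*p\psi_E,\psi_{E'}}\scal{\psi_{E'},Yq\psi_E}.
\]
Summing first over $E'$, with the Cauchy--Schwarz and Bessel inequalities, we see
that these pairs contribute at most $\Theta$. If $N_E<N_{E'}$, then likewise
$X_{EE'}Y_{E'E}=\scal{Y^*q\psi_{E'},\psi_E}\scal{\psi_E,Xp\psi_{E'}}$, and summing
first over $E$ gives at most $\Theta$. So \eqref{eq:twosums} is at most
$7\Theta+4\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:loc}]
Since $p\le\sum_{i\in\supp X}\cN_i$, we have
$\norm{p\psi}\le\sum_{i\in\supp X}\norm{\cN_i\psi}$, and similarly for $q$. By
Lemma~\ref{lem:clus} and \eqref{eq:loc}, the left side of \eqref{eq:main} is at
most
\[
C\norm X\norm Y\sum_{i\in\supp X}\sum_{j\in\supp Y}\e^{-m\abs{i-j}}
\le\frac{C\norm X\norm Y}{(1-\e^{-m})^2}\,\e^{-m\dist(\supp X,\,\supp Y)},
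\]
because one support lies to the left of the other. For the two special cases,
take a partition that separates the eigenvalues, or the partition $\{I\}$.
\end{proof}

\section{Combes--Thomas bounds}\label{sec:CT}

In this section $\omega$ and $N$ are fixed. We raise the energy of those droplets
on which the field is small, setting
\begin{equation}
\cL=\{k\in J:\ \lambda(\omega_{k-N+1}+\dots+\omega_k)<\gamma\},\qquad
D=\sum_{k\in\cL}|d_k\rangle\langle d_k|,\qquad \widehat H=H_N+\gamma D.
\end{equation}
The diagonal operator $\gamma W+\lambda V+\gamma D$ is at least $2\gamma$ on each
$N$-particle configuration, so $\widehat H\ge2\gamma$ by \eqref{eq:lower}. For
$E\in I$ let $\widehat G=(\widehat H-E)^{-1}$, and define $\widehat G_k$ like
$G_k$ with $\widehat H$ in place of $H_N$. Let $\tilde r\phi_x=(\min x)\phi_x$.

\begin{lemma}\label{lem:CT}
For $E\in I$ and $k\in J$, the operators
\[
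\e^{\eta r}\widehat G_k\e^{-\eta r},\qquad \e^{\eta r}\widehat G\e^{-\eta r},
\qquad \e^{-\eta\tilde r}\widehat G\e^{\eta\tilde r}
\]
have norm at most $\eta^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:jacobi}, conjugation with $\e^{\eta r}$ fixes $T+\gamma D$ and
multiplies $S$ and $S^*$ by $\e^\eta$ and $\e^{-\eta}$. Since
$\widehat H-E\ge\delta\gamma=2\eta^2$ and $\cosh\eta-1\le\eta^2$,
\[
\Rea\big(\e^{\eta r}(\widehat H-E)\e^{-\eta r}\big)
=\widehat H-E-\frac{\cosh\eta-1}{2\Delta}(S+S^*)\ge\eta^2 .
\]
This inequality survives compression by $\Pi_k$, which commutes with $r$. A matrix
$M$ with $\Rea M\ge\eta^2$ satisfies $\norm{M^{-1}}\le\eta^{-2}$, which gives the
first two bounds. The third follows from the second by reflecting the chain.
\end{proof}

\begin{corollary}\label{cor:CT}
For all $i\in\Lambda$ and $E\in\Sigma_N$,
\begin{equation}\label{eq:todrop}
\norm{\cN_i\psi_E}\le\frac2\delta\,\e^{\eta N}\sum_{k\in\cL}
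 \e^{-\eta\abs{i-k}}\abs{\scal{d_k,\psi_E}}.
\end{equation}
Moreover,
\begin{equation}\label{eq:apriori}
\Big(\sum_{E\in\Sigma_N}\norm{\cN_i\psi_E}^2\Big)^{1/2}\le C\e^{\eta N}.
\end{equation}
\end{corollary}

\begin{proof}
The eigenvalue equation can be written as
$\psi_E=\gamma\sum_{k\in\cL}\scal{d_k,\psi_E}\widehat Gd_k$. We have
$\cN_i\le\chi(r\ge i)$ and $\cN_i\le\chi(\tilde r\le i)$, so Lemma~\ref{lem:CT}
yields
\[
\norm{\cN_i\widehat Gd_k}\le\eta^{-2}\min\big\{\e^{-\eta(i-k)},
 \e^{-\eta(k-N+1-i)}\big\}\le\eta^{-2}\e^{\eta N}\e^{-\eta\abs{i-k}}.
\]
As $\gamma\eta^{-2}=2/\delta$, this proves \eqref{eq:todrop}. The bound
\eqref{eq:apriori} follows from the triangle inequality in $\ell^2(\Sigma_N)$ and
$\sum_E\abs{\scal{d_k,\psi_E}}^2\le1$.
\end{proof}

\section{Fractional moment estimate}\label{sec:fm}

We first record the two averaging facts. Part (i) is a consequence of Boole's
identity \cite{Boole}, and part (ii) is spectral averaging \cite{SW,CH}.

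\begin{lemma}\label{lem:av}
Let $A$ be a real symmetric matrix, $P$ a real orthogonal projection, and $u,v$
real vectors in $\Ran P$. Let $A_t=A+tP$, where the random variable $t$ has a
density bounded by $M$.
\begin{itemize}
\item[(i)] If $E\in\R$ is not an eigenvalue of the compression $A'$ of $A$ to
$\ker P$, then
\[
\E\,\abs{\scal{u,(A_t-E)^{-1}v}}^{1/2}\le4\big(M\norm u\norm v\big)^{1/2}.
\]
\item[(ii)] For every Borel function $g\ge0$ we have
$\E\,\scal{v,g(A_t)v}\le M\norm v^2\int_\R g(E)\,dE$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\notin\sigma(A')$, the Schur complement formula gives, on $\Ran P$,
\[
P(A_t-z)^{-1}P=(t-B(z))^{-1},\qquad B(z)=z-PAP+PA(A'-z)^{-1}AP,
\]
where $(A'-z)^{-1}$ is extended by zero.

(i) The matrix $B(E)$ is real symmetric. Hence
$\scal{u,(A_t-E)^{-1}v}=w(t):=\sum_nc_n(t-b_n)^{-1}$, with distinct real $b_n$ and
real $c_n$ satisfying $c:=\sum_n\abs{c_n}\le\norm u\norm v$.

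Suppose first that all $c_n>0$. For $s>0$, the set $\{w>s\}$ is a disjoint union
of intervals $(b_n,t_n)$, where the $t_n$ are the roots of the monic polynomial
$(1-w(t)/s)\prod_n(t-b_n)$. Its second coefficient shows that
$\sum_n(t_n-b_n)=c/s$. By reflection, $\{w<-s\}$ also has measure $c/s$. Thus
\[
\E\,\abs{w}^{1/2}=\int_0^\infty\P(\abs w>s^2)\,ds
\le\int_0^\infty\min\{1,2Mc/s^2\}\,ds=2\sqrt{2Mc}.
\]
In general, treat the positive and the negative $c_n$ separately. If their total
masses are $c_\pm$, we get
$\E\abs w^{1/2}\le2\sqrt{2M}(\sqrt{c_+}+\sqrt{c_-})\le4\sqrt{Mc}$.

(ii) If $\Ima z>0$, then $\Ima B(z)>0$, so $(t-B(z))^{-1}$ has no poles in
$\Ima t\le0$. Closing the contour there gives
$\int_\R\Ima\scal{v,(A_t-z)^{-1}v}\,dt=\pi\norm v^2$. So the measure
$F\mapsto\int_\R\scal{v,\chi_F(A_t)v}\,dt$ has the same Poisson integral as
$\norm v^2dE$, and the two measures coincide.
\end{proof}

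\begin{proof}[Proof of Theorem~\ref{thm:fm}]
Fix $N$ and $E\in I$. Every principal minor of $H_N-E$ is a polynomial in
$\omega$. None vanishes identically, because adding $s$ to all the $\omega_i$ adds
$\lambda Ns$ times the identity to $H_N$. So almost surely all these minors are
nonzero, and all $G_k$ exist. Let
\[
a(j,k)=a(k,j)=\E\,\norm{u_{j,k}}^{1/2}\quad(j<k),\qquad a(k,k)=1,\qquad
\theta=\e^{-\eta/4}.
\]

We claim that for $l,j,k\in J$ with $l,j<k$,
\begin{equation}\label{eq:step1}
\E\,\abs{\scal{d_l,G_kd_j}}^{1/2}\le4\big(\norm\rho_\infty/\lambda\big)^{1/2}a(l,j).
\end{equation}
Since $G_k$ is symmetric, we may assume $l\le j$. If $l<j$, then
$\Pi_j(H_N-E)G_kd_j=\Pi_jd_j=0$, so property (c) gives
\[
\scal{d_l,G_kd_j}=-\scal{u_{l,j},G_kd_j}.
\]
By (a) and (b), the vectors $u_{l,j}$ and $d_j$ are independent of $\omega_j$ and
lie in $\Ran\cN_j\Pi_k$. Condition on all the other variables, and apply
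Lemma~\ref{lem:av}(i) on the space $\Ran\Pi_k$ with $t=\lambda\omega_j$,
$P=\cN_j\Pi_k$ and $M=\norm\rho_\infty/\lambda$. Its hypothesis on $E$ holds
almost surely by the first paragraph. Taking the remaining expectation gives
\eqref{eq:step1}. If $l=j$, apply the same lemma with $u=v=d_j$.

Next let $j<k$. The resolvent identity $G_k=\widehat G_k+\gamma\widehat G_kDG_k$
reads
\[
G_kd_j=\widehat G_kd_j+\gamma\sum_{l\in\cL,\ l<k}\scal{d_l,G_kd_j}\,\widehat G_kd_l .
\]
By Lemma~\ref{lem:CT},
$\norm{\chi(r=k-1)\widehat G_kd_l}\le\eta^{-2}\e^{-\eta(k-1-l)}$. We insert this
in \eqref{eq:u}, use $\e^\eta\le4$ and $2\Delta\eta^2=\delta(\Delta-1)$, and
enlarge the random set $\cL$ to $J$. The result is
\[
\norm{u_{j,k}}\le\frac4{\delta(\Delta-1)}\,\e^{-\eta(k-j)}
+\frac4{\delta\Delta}\sum_{l\in J,\ l<k}\e^{-\eta(k-l)}\abs{\scal{d_l,G_kd_j}}.
\]
The coefficients here are not random. Taking square roots term by term and using
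\eqref{eq:step1}, we obtain
\begin{equation}\label{eq:rec}
a(j,k)\le b\,\theta^{2(k-j)}+\kappa\sum_{l\in J,\ l<k}\theta^{2(k-l)}a(l,j),\qquad
b=\frac2{\sqrt{\delta(\Delta-1)}},\quad
\kappa=8\sqrt{\frac{\norm\rho_\infty}{\delta\lambda\Delta}}.
\end{equation}
Condition \eqref{eq:region} ensures that
\[
\kappa\sum_{n\ge1}\theta^n\le\frac{4\kappa}\eta
=32\sqrt{\frac{2\norm\rho_\infty}{\delta^2\lambda(\Delta-1)}}\le\frac12 .
\]

Let $C_0=\max\{1,2b\}$. We show by induction on $k\in J$ that
$a(j,k)\le C_0\theta^{k-j}$ for all $j\le k$. This is clear for $j=k$, which
covers the smallest $k$. For $j<k$, both arguments of $a(l,j)$ in \eqref{eq:rec}
are less than $k$, so $a(l,j)\le C_0\theta^{\abs{l-j}}$. Since
$(k-l)+\abs{l-j}\ge k-j$,
\[
a(j,k)\le b\,\theta^{k-j}+C_0\theta^{k-j}\kappa\sum_{n\ge1}\theta^n
\le C_0\theta^{k-j}.\qedhere
\]
\end{proof}

\section{Eigencorrelators in the droplet spectrum}\label{sec:ec}

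We assume \eqref{eq:region}. For $j,k\in J$ let
\[
Q_N(j,k)=\sum_{E\in\Sigma_N}\abs{\scal{d_j,\psi_E}}\,\abs{\scal{d_k,\psi_E}}\le1 .
\]

\begin{lemma}\label{lem:Q}
For all $N$ and $j,k\in J$ we have
$\E\,Q_N(j,k)^2\le C\e^{2\eta N}\e^{-\eta\abs{j-k}/4}$.
\end{lemma}

\begin{proof}
We may assume $j<k$. For $E\in I$ let $f(E)=\min\{1,\norm{u_{j,k}(E)}\}$, with
$f(E)=1$ at the finitely many energies where $G_k(E)$ does not exist. Set $f=0$
outside $I$. By (a), the function $f$ does not depend on $\omega_k$.

Let $E\in\Sigma_N$. We always have
$\abs{\scal{d_j,\psi_E}}\le\norm{\cN_j\psi_E}$. When $G_k(E)$ exists, (b) and (c)
also give $\abs{\scal{d_j,\psi_E}}\le\norm{u_{j,k}(E)}\norm{\cN_k\psi_E}$. In
either case
\[
\abs{\scal{d_j,\psi_E}}\le f(E)\big(\norm{\cN_j\psi_E}+\norm{\cN_k\psi_E}\big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:apriori},
\[
Q_N(j,k)^2\le C\e^{2\eta N}\sum_{E\in\Sigma_N}f(E)^2\abs{\scal{d_k,\psi_E}}^2
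=C\e^{2\eta N}\scal{d_k,f^2(H_N)d_k}.
\]
Now average over $\omega_k$ first, using Lemma~\ref{lem:av}(ii) with
$t=\lambda\omega_k$, $P=\cN_k$ and $g=f^2$. Since
$\min\{1,s\}^2\le s^{1/2}$, Fubini's theorem and Theorem~\ref{thm:fm} give
\[
\E\,\scal{d_k,f^2(H_N)d_k}\le\frac{\norm\rho_\infty}\lambda
\int_I\E\,\norm{u_{j,k}(E)}^{1/2}\,dE\le C\e^{-\eta(k-j)/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
The event $k\in\cL$ confines $(\omega_{k-N+1},\dots,\omega_k)$ to a simplex of
volume $(\gamma/\lambda)^N/N!$. Hence
\[
\P(k\in\cL)\le\pi_N:=\frac{(\gamma\norm\rho_\infty/\lambda)^N}{N!}.
\]
Apply \eqref{eq:todrop} at both $i$ and $j$, and then use the Cauchy--Schwarz
inequality and Lemma~\ref{lem:Q}. Recalling that $m=\eta/8$, we get
\begin{align*}
\E\sum_{E\in\Sigma_N}\norm{\cN_i\psi_E}\norm{\cN_j\psi_E}
&\le C\e^{2\eta N}\sum_{k,l\in J}\e^{-\eta\abs{i-k}-\eta\abs{j-l}}\,
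 \E\big(\chi_{\cL}(k)\,Q_N(k,l)\big)\\
&\le C\e^{3\eta N}\sqrt{\pi_N}\sum_{k,l\in\Z}
 \e^{-\eta\abs{i-k}-m\abs{k-l}-\eta\abs{l-j}}\\
&\le C\e^{3\eta N}\sqrt{\pi_N}\,
 \Big(\sum_{n\in\Z}\e^{-(\eta-m)\abs n}\Big)^2\e^{-m\abs{i-j}}.
\end{align*}
The set $\sigma_I$ is the union of the $\Sigma_N$ with $N\ge1$, and
$\sum_{N\ge1}\e^{3\eta N}\sqrt{\pi_N}<\infty$ because of the factorial. Summing
over $N$ gives \eqref{eq:loc}. This also completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
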